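\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\dr}{\,\mathrm{d}r}

\begin{document}

\title[Uniqueness for convex monotone semigroups]
{A short proof of uniqueness for convex monotone semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Denk, Kupper, and
Nendel that a convex monotone $C_0$-semigroup $S$ on a Banach lattice, which is
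continuous from above, provides the only solutions $y$ to the Cauchy problem
for its monotone generator. The hypotheses are unchanged. We average
$S(t-s)y(s)$ over the terminal time $t$ before differentiating in $s$. The
derivative then vanishes by dominated convergence, and the semigroup never has
to be extended beyond the given lattice.
\end{abstract}

\maketitle

\section{Introduction}

Value functions of stochastic control problems, and worst-case expectations
under model uncertainty, depend on the terminal payoff in a convex and monotone
way. By dynamic programming they form a semigroup, cf.\ Nisio \cite{Nisio} and
Fleming and Soner \cite{FS}. Formally, such a semigroup $S$ solves an equation
$y'=Ay$ of Hamilton-Jacobi-Bellman type, and one would like to know that there
is no other solution with the same initial value.

For linear semigroups, this is shown by differentiating
$s\mapsto S(t-s)y(s)$, cf.\ Pazy \cite{Pazy}. Denk et al.\
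\cite[Theorem~3.5]{DKN21} carried the argument over to convex semigroups on
Banach lattices with order continuous norm. On spaces of continuous functions,
however, a nonlinear orbit may leave the domain of the generator, cf.\ Crandall
and Liggett \cite[Section~4]{CL}. One can then pass to viscosity solutions,
cf.\ Crandall et al.\ \cite{CIL}, or enlarge the generator. Following the
second route, Denk et al.\ \cite{DKN23} introduced the monotone generator
$A_\delta$, for which difference quotients need only be close in norm to a
decreasing sequence. Their main result \cite[Theorem~4.1]{DKN23} is uniqueness
for the equation $y'=A_\delta y$.\footnote{Statements and equations in
\cite{DKN21} and \cite{DKN23} are cited from the arXiv versions.} Later,
Blessing et al.\ \cite{BDKN} proved a comparison principle for the related
upper $\Gamma$-generator. It is formulated for weighted spaces of continuous
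functions rather than abstract lattices, and it builds on an extension of the
semigroup to discontinuous functions by means of convex duality and Prokhorov's
theorem.

In this note, we give a short proof of \cite[Theorem~4.1]{DKN23} in its full
generality. For a positive functional $\mu$, the increment of
$s\mapsto\mu S(t-s)y(s)$ is
\[
 \mu S(r)y(s+h)-\mu S(r)S(h)y(s)\quad\text{with }r=t-s-h.
\]
For \emph{fixed} $r$, this expression is $o(h)$, by an elementary property of
convex monotone functionals. The difficulty is that $r$ moves with $h$, while
the convergence of the difference quotients is not uniform in $r$. The proof in
\cite{DKN23} follows the moving time. It extends $S$ to limits of decreasing
sequences, forms an upper limit of functionals, extends this functional as
well, interchanges limits, and passes to subsequences twice. We consider
instead
\[
 G(s)=\int_0^\ep \mu S(t-s+r)y(s)\dr .
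\]
Now $h$ only shifts the interval of integration. Convergence for each fixed $r$
is therefore sufficient, and none of the steps just listed is needed.

Integration in time is a standard regularization in the linear theory of weak
solutions and integrated semigroups, cf.\ Ball \cite{Ball} and Neubrander
\cite{Neu}, and integrals along orbits of convex semigroups also occur in
\cite{BDKN}. A classical relative of the difficulty above is the equation
$\partial_xf=\partial_yf$ without continuity of the derivatives, cf.\ Chernoff
and Royden \cite{CR}. Our two lemmas are scalar versions of
\cite[Corollaries~2.4 and~2.5]{DKN21} and \cite[Lemma~B.4(iv)]{DKN23}, for which
we give direct proofs. The contribution of this note is the observation that,
after averaging, these two elementary facts already imply the theorem.

Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:uniqueness}
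contains the theorem and its proof. The lemmas are proved in
Appendices~\ref{app:aux} and~\ref{app:dir}. The example in
Section~\ref{sec:example}, which is not needed for the proof, shows that the
interchange of limits mentioned above can fail.

\section{Setup and notation}\label{sec:setup}

We work in the setting of \cite{DKN23}. Let $\overline X$ be a Dedekind
$\sigma$-complete Riesz space, and let the real Banach lattice $X$ be a Riesz
subspace of $\overline X$. The closed ball in $X$ with center $x$ and radius
$\rho$ is denoted by $B(x,\rho)$. The notation $x_n\downarrow x$ means that
$(x_n)_{n\in\N}$ is a decreasing sequence in $X$, bounded from below, whose
infimum in $\overline X$ is $x$. The set of all such infima is $X_\delta$.

By $M$ we denote the set of positive linear functionals $\mu\colon X\to\R$ such
that $x_n\downarrow0$ implies $\mu x_n\downarrow0$. Like all positive linear
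functionals on a Banach lattice, they are norm continuous, cf.\
\cite[Theorem~9.6]{AB}. They act on $X_\delta$ by $\mu x:=\lim_n\mu x_n$ for
$x_n\downarrow x$. The standing assumption is that $M$ separates the points of
$X_\delta$, and hence those of $X$.

\begin{definition}
A \emph{$C_0$-semigroup} is a family $S=(S(t))_{t\ge0}$ of maps $X\to X$, each
bounded on norm bounded sets, such that $S(0)$ is the identity,
$S(t+s)=S(t)S(s)$ for all $s,t\ge0$, and $\|S(h)x-x\|\to0$ as $h\downarrow0$
for all $x\in X$. It is \emph{convex} or \emph{monotone} if every $S(t)$ has
this property with respect to the order of $X$. A monotone $C_0$-semigroup is
\emph{continuous from above} if $x_n\downarrow0$ implies
$S(t)x_n\downarrow S(t)0$ for all $t\ge0$.
\end{definition}

\begin{definition}
Let $S$ be a convex $C_0$-semigroup. An element $x\in X$ belongs to
$D(A_\delta)$ if each sequence $h_n\downarrow0$ in $(0,\infty)$ admits a
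sequence $(a_n)_{n\in\N}$ in $X$ and an element $a\in X_\delta$ with
\begin{equation}\label{eq:a}
 \bigg\|\frac{S(h_n)x-x}{h_n}-a_n\bigg\|\to0
 \quad\text{and}\quad a_n\downarrow a .
\end{equation}
The \emph{monotone generator} of $S$ is given by $A_\delta x:=a$.
\end{definition}

The element $a$ depends only on $x$. Indeed, \eqref{eq:a} gives
$\mu a=\lim_n\mu(S(h_n)x-x)/h_n$ for all $\mu\in M$, and this limit does not
depend on $(h_n)_{n\in\N}$, since any two null sequences have subsequences that
interlace to form a decreasing one.

\section{Uniqueness}\label{sec:uniqueness}

The following is \cite[Theorem~4.1]{DKN23}.

\begin{theorem}\label{thm:main}
Let $S$ be a convex monotone $C_0$-semigroup that is continuous from above, and
let $y\colon[0,\infty)\to X$ be continuous with values in $D(A_\delta)$.
Suppose that each $s\ge0$ and each sequence $h_n\downarrow0$ in $(0,\infty)$
admit a bounded sequence $(b_n)_{n\in\N}$ in $X$ with
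\begin{equation}\label{eq:b}
 \bigg\|\frac{y(s+h_n)-y(s)}{h_n}-b_n\bigg\|\to0
 \quad\text{and}\quad b_n\downarrow A_\delta y(s).
\end{equation}
Then, $y(t)=S(t)y(0)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Fix $\mu\in M$ and $t,\ep>0$, and put $T:=t+\ep$. The functionals
$\ph_r:=\mu S(r)$ are convex and monotone, and $z_n\downarrow0$ implies
$\ph_r(z_n)\downarrow\ph_r(0)$. By Lemma~\ref{lem:lip}, the function
\[
 G(s):=\int_0^\ep\ph_{t-s+r}\big(y(s)\big)\dr,\qquad s\in[0,t],
\]
is continuous. We show that $G(t)=G(0)$.

Let $s\in[0,t)$, $x:=y(s)$, and $h_n:=(t-s)/n$. Since
$\ph_{r+h_n}(x)=\ph_r(S(h_n)x)$,
\begin{equation}\label{eq:increment}
 G(s+h_n)-G(s)=\int_{t-s-h_n}^{t-s-h_n+\ep}
 \Big(\ph_r\big(y(s+h_n)\big)-\ph_r\big(S(h_n)x\big)\Big)\dr,
\end{equation}
where the interval of integration lies in $[0,T]$. Choose $a_n$ and $b_n$ as in
\eqref{eq:a} and \eqref{eq:b}, so that both decrease to $A_\delta x$, and define
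\[
 \alpha_n(r):=\frac{\ph_r(x+h_na_n)-\ph_r(x)}{h_n},\qquad
 \beta_n(r):=\frac{\ph_r(x+h_nb_n)-\ph_r(x)}{h_n}.
\]
The points $S(h_n)x$ and $y(s+h_n)$ tend to $x$, and their distances from
$x+h_na_n$ and $x+h_nb_n$, respectively, are $o(h_n)$. By Lemma~\ref{lem:lip},
the functionals $\ph_r$ with $r\in[0,T]$ have a common Lipschitz constant $L$
on a ball around $x$. Hence, \eqref{eq:increment} yields
\begin{equation}\label{eq:estimate}
 \frac{|G(s+h_n)-G(s)|}{h_n}\le\int_0^T|\beta_n(r)-\alpha_n(r)|\dr+o(1).
\end{equation}
By Lemma~\ref{lem:dir}, for each $r\in[0,T]$, the numbers $\alpha_n(r)$ and
$\beta_n(r)$ decrease to the same limit. As $\beta_n(r)\ge-L\|b_n\|$ for large
$n$, this limit is at least $-C$, where $C:=L\sup_n\|b_n\|$. Thus all
$\alpha_n$ and $\beta_n$ lie between $-C$ and the continuous function
$\alpha_1\vee\beta_1$. By dominated convergence, the right-hand side of
\eqref{eq:estimate} tends to zero.

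Now, given $\eta>0$, let $s$ be the largest point of $[0,t]$ with
$|G(s)-G(0)|\le\eta s$. If $s<t$, then, by what we have just shown, $s+h_n$
satisfies the same inequality for large $n$, which is impossible. So $s=t$, and
letting $\eta\downarrow0$ gives $G(t)=G(0)$, i.e.,
\[
 \int_0^\ep\mu S(r)y(t)\dr=\int_0^\ep\mu S(t+r)y(0)\dr .
\]
Dividing by $\ep$ and letting $\ep\downarrow0$, we obtain
$\mu y(t)=\mu S(t)y(0)$. Since $M$ separates the points of $X$, the assertion
follows.
\end{proof}

\begin{remark}
For each $s$, the proof uses \eqref{eq:a} and \eqref{eq:b} along a single null
sequence, and any such sequence would do. The common infimum of $a_n$ and $b_n$
is never inserted into an operator or a functional.
\end{remark}

For completeness, we recall how the uniqueness of the semigroup is deduced from
the theorem in \cite[Corollary~4.2]{DKN23}. As the second semigroup need not be
monotone, we use here, and only here, that every convex $C_0$-semigroup on a
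Banach lattice has continuous orbits and consists of locally Lipschitz
operators, cf.\ \cite[Corollaries~2.4 and~2.5]{DKN21}.

\begin{corollary}
Let $S$ be as in Theorem~\ref{thm:main}, and let $R$ be a convex $C_0$-semigroup
whose monotone generator $B_\delta$ is a restriction of $A_\delta$. If the norm
limit $Bx:=\lim_{h\downarrow0}(R(h)x-x)/h$ exists for all $x$ in a dense subset
of $X$, then $R=S$.
\end{corollary}

\begin{proof}
Take $x$ in this subset and put $y(s):=R(s)x$. For $h_n\downarrow0$, convexity
shows that
\[
 b_n:=\frac{R(s)(x+h_nBx)-R(s)x}{h_n}
\]
is decreasing and bounded from below by $R(s)x-R(s)(x-Bx)$. Since $R(s)$ is
Lipschitz near $x$ and $y(s+h_n)=R(s)R(h_n)x$, the first condition in
\eqref{eq:b} holds. As also $y(s+h_n)=R(h_n)y(s)$, it follows that
$y(s)\in D(B_\delta)$ and $b_n\downarrow B_\delta y(s)=A_\delta y(s)$.
Theorem~\ref{thm:main} gives $R(t)x=S(t)x$, and this extends to all $x\in X$ by
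continuity.
\end{proof}

\section{An example}\label{sec:example}

Without the average, one has to evaluate the difference quotients at the moving
time $r=t-s-h_n$. In the notation of the proof above, this leads to the
functionals
\[
 \nu_nz:=\frac{\ph_{t-s-h_n}(x+h_nz)-\ph_{t-s-h_n}(x)}{h_n}.
\]
The argument in the arXiv version of \cite{DKN23} passes through the identity
\begin{equation}\label{eq:interchange}
 \limsup_{n\to\infty}\nu_nb_n=\lim_{m\to\infty}\limsup_{n\to\infty}\nu_nb_m,
\end{equation}
which is equation (4.3) there. This identity can fail even for a linear
semigroup.

Let $X=\BUC(\R)$ be the space of bounded uniformly continuous functions, let
$\overline X$ be the space of bounded Borel functions, and let
$S(r)z:=z(\,\cdot-r)$. Choose $f$ with compact support, smooth away from the
origin, and with $f(\xi)=|\xi|$ on $[-1,1]$. Then, $g:=f-|\cdot|$ is smooth and
$g'\in\BUC(\R)$. For $h_n\downarrow0$, the functions
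\[
 b_n(\xi):=\frac{|\xi-h_n|-|\xi|}{h_n}-g'(\xi)
\]
form a bounded decreasing sequence in $X$, and
$\|(S(h_n)f-f)/h_n-b_n\|_\infty\to0$. Fix $0<s<t$. By translation invariance,
the orbit $y(\tau):=f(\,\cdot+s-\tau)$ satisfies the assumptions of
Theorem~\ref{thm:main}, and $x=y(s)=f$. If $\mu$ is the evaluation at $t-s$,
then $\nu_nz=z(h_n)$. Hence, $\nu_nb_n=-1$ for large $n$, whereas
$\lim_n\nu_nb_m=b_m(0)=1$ for all $m$. The two sides of \eqref{eq:interchange}
are therefore $-1$ and $1$.

Here, $\beta_n(r)=b_n(t-s-r)$ converges for every $r$, but not uniformly near
$r=t-s$. The integral in \eqref{eq:estimate} is insensitive to this.

\appendix

\section{An auxiliary result}\label{app:aux}

\begin{lemma}\label{lem:lip}
Let $S$ be a convex monotone $C_0$-semigroup, $\mu\in M$, and
$\ph_r:=\mu S(r)$. For all $T>0$ and $x\in X$, there are $L,\rho>0$ with
\[
 |\ph_r(u)-\ph_r(v)|\le L\|u-v\|\quad
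 \text{for all }r\in[0,T]\text{ and }u,v\in B(x,\rho).
\]
Moreover, $(r,z)\mapsto\ph_r(z)$ is continuous on $[0,\infty)\times X$.
\end{lemma}

\begin{proof}
For $z\in X$, the set $\{S(h)z\colon 0\le h\le\eta\}$ is bounded for some
$\eta>0$. Applying the finitely many operators $S(k\eta)$ with $k\eta\le T$ to
this set, we see that
\begin{equation}\label{eq:pointwise}
 \sup_{r\in[0,T]}|\ph_r(z)|<\infty\quad\text{for all }z\in X.
\end{equation}
Next, there are $K,\rho>0$ with $|\ph_r|\le K$ on $B(x,2\rho)$ for all
$r\in[0,T]$. If not, we could pick $r_n\in[0,T]$ and $z_n\in B(x,2^{-n})$ with
$|\ph_{r_n}(z_n)|\ge n$. For $e:=\sum_n|z_n-x|\in X$, monotonicity would give
$\ph_{r_n}(x-e)\le\ph_{r_n}(z_n)\le\ph_{r_n}(x+e)$, contradicting
\eqref{eq:pointwise}.

Let $u,v\in B(x,\rho)$ with $d:=\|v-u\|>0$. The point
$w:=v+\frac\rho d(v-u)$ lies in $B(x,2\rho)$, and
$v=u+\frac{d}{d+\rho}(w-u)$. By convexity,
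\[
 \ph_r(v)-\ph_r(u)\le\frac{d}{d+\rho}\big(\ph_r(w)-\ph_r(u)\big)
 \le\frac{2K}{\rho}\,d,
\]
so $L:=2K/\rho$ works. Finally, let $r,r'\in[0,T]$ with $h:=|r-r'|$ small, and
let $z\in B(x,\rho)$. Since
$\ph_{r\vee r'}(x)=\ph_{r\wedge r'}(S(h)x)$, we have
\[
 |\ph_{r'}(z)-\ph_r(x)|\le L\|z-x\|+L\|S(h)x-x\|,
\]
which proves the joint continuity.
\end{proof}

\section{Difference quotients of convex functionals}\label{app:dir}

\begin{lemma}\label{lem:dir}
Let $\ph\colon X\to\R$ be convex and monotone, with
$\ph(z_n)\downarrow\ph(0)$ whenever $z_n\downarrow0$. For $x\in X$ and
$h_n\downarrow0$ in $(0,\infty)$, put
\[
 q_n(z):=\frac{\ph(x+h_nz)-\ph(x)}{h_n}.
\]
If $a_n\downarrow a$ and $b_n\downarrow a$ for some $a\in X_\delta$, then
$q_n(a_n)$ and $q_n(b_n)$ decrease to the same limit in $[-\infty,\infty)$.
\end{lemma}

\begin{proof}
By convexity, $q_n(z)$ is decreasing in $n$, and by monotonicity, it is
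increasing in $z$. So both sequences decrease. Fix $k\in\N$, and put
$w:=x+h_ka_k$ and $z_n:=h_k(b_n-a_k)^+$. Since $\inf_nb_n=a\le a_k$, we have
$z_n\downarrow0$. For $\lambda\in(0,1)$,
\[
 \ph(x+h_kb_n)\le\ph(w+z_n)
 \le(1-\lambda)\ph\Big(\frac{w}{1-\lambda}\Big)
 +\lambda\ph\Big(\frac{z_n}{\lambda}\Big).
\]
Let first $n\to\infty$ and then $\lambda\downarrow0$. A real-valued convex
function is continuous on every line, so we obtain
$\lim_n\ph(x+h_kb_n)\le\ph(w)$. Consequently,
\[
 \lim_{n\to\infty}q_n(b_n)\le\lim_{n\to\infty}q_k(b_n)\le q_k(a_k).
\]
Letting $k\to\infty$ gives $\lim_nq_n(b_n)\le\lim_nq_n(a_n)$, and the reverse
inequality holds by symmetry.
\end{proof}

\end{document}
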